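\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\PL}{\mathrm{PL}}
\DeclareMathOperator{\id}{Id}

\begin{document}
\title[Smoothing equivariant homeomorphisms of torus manifolds]{Six-dimensional torus manifolds with arbitrary isotropy groups and smoothing of equivariant homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S12, 57S15, 57R55, 57R67}
\keywords{torus manifolds, fundamental group, equivariant smooth structures, normal invariant}

\begin{abstract}
Wiemeler determined the fundamental groups of six-dimensional torus manifolds which are locally standard. He also proved that equivariant homeomorphism implies equivariant diffeomorphism for those which are simply connected and have no cohomology in odd degrees. We remove all additional hypotheses from both results.

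First we show that the fundamental groups of six-dimensional torus manifolds are exactly those of compact orientable three-orbifolds.

Next we show that, for torus actions of cohomogeneity at most three, every equivariant homeomorphism is equivariantly isotopic to a diffeomorphism. The bound three is optimal.

Finally we show that an equivariant homeomorphism of locally standard torus manifolds is homotopic to a diffeomorphism if the normal invariant of the map of orbit spaces vanishes. This condition always holds in dimension eight, and the conclusion can fail in every higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

By a torus manifold we mean a closed, connected, orientable smooth manifold of dimension \(2n\) on which an \(n\)-dimensional torus \(T\) acts smoothly, effectively and with a fixed point. It is locally standard if the action is locally modelled on faithful representations of \(T\) on \(\C^n\). Several results of Wiemeler \cite{W13} concern the following question.

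\begin{question}
Suppose that two torus manifolds are equivariantly homeomorphic. Are they equivariantly diffeomorphic, or at least diffeomorphic?
\end{question}

He found a non-diffeomorphic pair in dimension \(18\) \cite[Theorem 4.1]{W13}. In dimension six he gave a positive answer for simply connected manifolds with vanishing odd degree cohomology \cite[Corollary 6.4]{W13}. He also proved that the fundamental groups of six-dimensional locally standard torus manifolds are those of compact orientable three-manifolds with boundary \cite[Theorem 2.8]{W13}, and presented this as a step towards the case of arbitrary actions. We begin by settling that case.

\begin{theorem}[Theorem \ref{thm:groups}, Corollary \ref{cor:finite}]
The fundamental groups of six-dimensional torus manifolds are exactly the orbifold fundamental groups of compact orientable three-orbifolds, possibly with boundary. The finite groups among them are exactly the finite subgroups of \(SO(4)\).
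\end{theorem}

For instance, \(A_5\) and \(\Z/3\times\Z/3\) occur, although they do not occur for locally standard actions. In dimension four the fundamental groups can be read off from the work of Orlik and Raymond \cite{OR}.

Our second result removes every hypothesis from \cite[Corollary 6.4]{W13}, apart from the dimension of the orbit space.

\begin{theorem}[Theorems \ref{thm:moise} and \ref{thm:examples}]\label{thm:intro2}
Let a torus \(T\) act smoothly and effectively on closed connected manifolds \(M\) and \(M'\), with \(\dim M-\dim T\leq3\). Then every equivariant homeomorphism \(M\to M'\) is equivariantly isotopic to an equivariant diffeomorphism.

In particular, this holds for all torus manifolds of dimension at most six. In each even dimension greater than six there are equivariantly homeomorphic torus manifolds which are not equivariantly diffeomorphic.
\end{theorem}

The smooth classification of \cite{W13} has been extended by Davis \cite{Da}, by Wiemeler \cite{W22} and finally, to all locally standard actions, by Karshon and Kuroki \cite{KK}. For locally standard actions the existence of an equivariant diffeomorphism in Theorem \ref{thm:intro2} can be deduced from \cite{KK} and the smoothing theory of three-manifolds. In general, however, there are disconnected isotropy groups and isolated singular orbits, and the orbit space is not a smooth manifold with corners. Earlier work in cohomogeneity three includes the topological classifications of Fintushel \cite{Fi} and McGavran \cite{Mc}. For the smoothing of finite group actions on three-manifolds see \cite{KL,La}.

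In higher dimensions we look for non-equivariant diffeomorphisms. Wiemeler \cite{W15} showed that equivariantly homeomorphic quasitoric manifolds are diffeomorphic. This is contained in the last case of our third result.

\begin{theorem}[Theorem \ref{thm:surgery}, Corollary \ref{cor:surgery}]\label{thm:intro3}
Let \(f:M\to M'\) be an equivariant homeomorphism of locally standard torus manifolds. If the induced homeomorphism of orbit spaces has trivial normal invariant in \([M/T,G/O]\), then \(f\) is homotopic to a diffeomorphism. This applies to every \(f\) in each of the following cases:
\begin{enumerate}
\item \(\dim M\leq8\);
\item \(\dim M=10\) and \(M\) is simply connected;
\item \(\dim M\leq16\) and \(H^4(M/T;\Z)\) has no element of order two;
\item \(M/T\) is acyclic.
\end{enumerate}
\end{theorem}

The bounds in (1) and (3) are optimal for this conclusion. We do not determine the least dimension of an equivariantly homeomorphic pair admitting no diffeomorphism at all. For locally standard actions it lies between \(10\) and \(18\), and an example below \(18\) would need two-torsion in \(H^4(M/T;\Z)\).

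Section \ref{sec:slices} describes the local models. Section \ref{sec:groups} treats fundamental groups, and Section \ref{sec:moise} the equivariant smoothing theorem. Theorem \ref{thm:intro3} is proved in Section \ref{sec:surgery}. Section \ref{sec:examples} contains the examples which show that our bounds are sharp.

\section{Slices of torus actions of small cohomogeneity}\label{sec:slices}

Here we list the slice representations which occur in cohomogeneity at most three, and we study the homeomorphisms of their unit spheres.

Let a torus \(T\) act smoothly and effectively on a closed connected manifold \(M\). We write \(\pi:M\to Q=M/T\) for the orbit map, \(d=\dim M-\dim T\) for the cohomogeneity and \(H_q\) for the isotropy group of \(q\in Q\). For \(U\subset Q\), let \(U_\reg\) be the set of free orbits in \(U\). By the principal orbit theorem \cite[IV.3.1]{Br}, \(Q_\reg\) is dense, and every point has arbitrarily small neighborhoods \(U\) for which \(U_\reg\) is connected. Each orbit has a tubular neighborhood \(T\times_HV\), where the slice \(V\) is a faithful orthogonal representation of the isotropy group \(H\) with \(\dim V-\dim H=d\). Unit discs and spheres are denoted by \(D(V)\) and \(S(V)\).

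\begin{lemma}\label{lem:slices}
If \(d\leq3\), then every slice is of one of the following two types.
\begin{itemize}
\item[(a)] \(V=\K_1\oplus\dots\oplus\K_k\oplus W\) and \(H=S(\K_1)\times\dots\times S(\K_k)\times\Gamma\). Here \(\K_i\in\{\R,\C\}\), \(k+\dim W=d\), and \(\Gamma\subset O(W)\) is a finite abelian group which contains no reflection.
\item[(b)] \(d=3\), \(V=\C^2\) and \(H=\{(a,b)\in S^1\times S^1;\;a^{l_1}b^{l_2}=1\}\) with \(l_1,l_2\geq1\).
\end{itemize}
A non-trivial group \(\Gamma\) in (a) is the diagonal subgroup \((\Z/2)^2\) of \(SO(3)\), or is generated by a rotation of a plane, or is generated by the map \((z,t)\mapsto(e^{\pi i/l}z,-t)\) of \(\C\oplus\R\) for some \(l\geq1\).
\end{lemma}
\begin{proof}
Let \(H^0\) be the identity component of \(H\). Then \(V=\C^m\oplus V^{H^0}\), where \(H\) acts diagonally on \(\C^m\) and \(H^0\) embeds in the diagonal torus. We have
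\[d=(m-\dim H)+m+\dim V^{H^0}.\]
If \(\dim H<m\), then \(H^0\) is non-trivial and \(m\geq2\). This forces \(m=2\), \(\dim H=1\) and \(V^{H^0}=0\). After conjugating a coordinate we are in case (b).

If \(\dim H=m\), then \(H\) is the product of the diagonal torus and a finite abelian subgroup of \(O(V^{H^0})\). If this finite group contains a reflection, then the \((-1)\)-eigenline is invariant, and a factor \(S(\R)\) splits off. Repeating this gives (a).

If \(\Gamma\) is diagonalizable over \(\R\), then the last claim is checked directly. Otherwise \(W=\C\) or \(W=\C\oplus\R\), and \(\Gamma\) acts faithfully by rotations on \(\C\) because it contains no reflection. So \(\Gamma\) is cyclic of the stated form.
\end{proof}

The strata of \(Q\) are the components of the sets on which \(H_q\) is constant. Let \(\Sigma\) be the union of the strata of codimension at least two. Then \(Q-\Sigma\) is a smooth manifold with boundary. At a boundary point the slice is \(\K\oplus\R^{d-1}\), and a chart is given by \((z,y)\mapsto(|z|^2,y)\).

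The link of a point with slice \(V\) is \(L=S(V)/H\). If \(d=2\), then \(\Sigma\) is finite and the links of its points are intervals or circles. If \(d=3\), then \(\Sigma\) is a finite graph. We mark the interior points of a link which have non-trivial isotropy group. In type (a) the link of a point of \(\Sigma\) is then a triangle, a bigon, a disc with one marked point, a sphere with two or three marked points, or a projective plane with at most one marked point. In type (b) it is a sphere with at most two marked points.

A homeomorphism or isotopy between orbit spaces is called \emph{admissible} if it preserves isotropy groups.

\begin{lemma}\label{lem:links}
Let \(d\leq3\), and let \(V,V'\) be slices at points of strata of codimension at least two, with the same isotropy group \(H\). Let \(h:S(V)\to S(V')\) be an \(H\)-equivariant homeomorphism. Then the induced map \(\bar h:L\to L'\) is admissibly isotopic to a map induced by an equivariant linear isometry \(V\to V'\).
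\end{lemma}
\begin{proof}
The group \(H\) and the marked link tell us which of the cases below occurs, so it is the same for \(V\) and \(V'\). In each case we identify \(V'\) with \(V\) in such a way that \(\bar h\) is isotopic to the identity. For the facts about surfaces which we use see \cite{Ep,FM}. Note that a character of \(H\) with image \(S^1\) or \(\{\pm1\}\) is determined up to conjugation by its kernel.

\emph{Type (a) with \(\Gamma\) trivial.} The link is an interval, a bigon or a triangle. The groups \(S(\K_i)\) are the isotropy groups of its faces of codimension one, so we may assume that \(V=V'\). Each of these faces is preserved by \(\bar h\). For the bigon we compose with the reflection of \(W=\R\) if necessary. Now \(\bar h\) fixes all corners and is isotopic to the identity.

\emph{Type (a) with \(\Gamma=(\Z/2)^2\).} Both slices are the sum of the three non-trivial real characters. The marked points have distinct isotropy groups and are therefore fixed by \(\bar h\). After composing with \(\pm\id\), the map \(\bar h\) preserves the orientation. Such a homeomorphism of the sphere is isotopic to the identity relative to the three points.

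\emph{Type (a) with \(\Gamma\) non-trivial and cyclic.} If \(\Gamma=\{\pm\id\}\subset O(3)\), then \(V\cong V'\), and every homeomorphism of \(L=\R P^2\) is isotopic to the identity.

Otherwise \(V\) is the sum of a plane, on which \(\Gamma\) acts faithfully by rotations, and a summand which is zero, the trivial line, the sign representation of \(\Gamma\), or \(\K_1\). In the last case \(S(\K_1)\) and \(\Gamma\) are the isotropy groups of the boundary and of the marked point of \(L\). So the second summand is the same for \(V'\). The set \(L_\reg\) of free orbits is a circle, an open annulus or an open M\"obius band. Let \(\gamma\) generate its fundamental group. The loops \(\gamma\) and \(\bar h(\gamma)\) have the same monodromy \(a\in\Gamma\); if \(k=1\), we first divide by \(S(\K_1)\) to obtain a covering. Orient the two planes by these loops. Then \(a\) rotates both planes by the angle \(2\pi/|\Gamma|\). Hence we can identify \(V'\) with \(V\) so that \(\bar h\) induces the identity on \(\pi_1(L_\reg)\). If there are two marked points, we use the reflection of the trivial line to make \(\bar h\) fix both. Then \(\bar h\) is admissibly isotopic to the identity.

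\emph{Type (b).} The two characters of \(V\) map \(H\) onto \(S^1\). Their kernels intersect trivially, and the non-trivial kernels are the isotropy groups of the marked points. So we may assume that \(V=V'\), and \(\bar h\) fixes the marked points. All pairs of distinct oriented principal orbits of the circle \(H^0\) in \(S^3\) have the same non-zero linking number. Since \(h\) permutes these pairs, it has degree one. Thus \(\bar h\) preserves the orientation of \(L\), and is isotopic to the identity relative to the marked points.
\end{proof}

\section{Fundamental groups of six-dimensional torus manifolds}\label{sec:groups}

The underlying space of a compact connected orientable three-orbifold is a compact orientable three-manifold \(X\). Its singular set is a graph \(C\) whose edges \(e\) carry orders \(l_e\geq2\). If \(\mu_e\) is a meridian of \(e\), then the orbifold fundamental group is
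\begin{equation}\label{eq:orb}
\pi_1(X-C)/\langle\!\langle\mu_e^{l_e}\rangle\!\rangle.
\end{equation}
This group does not change when we remove a small open ball around an interior point. So we may always assume that \(C\) is a properly embedded compact one-manifold and that some component of \(\partial X\) is disjoint from \(C\). Conversely, every such one-manifold with any choice of orders defines an orbifold.

\begin{theorem}\label{thm:groups}
A group is the fundamental group of a six-dimensional torus manifold precisely when it is the orbifold fundamental group of a compact orientable three-orbifold, possibly with boundary.
\end{theorem}

We use the following construction from \cite[Section 2]{W13}. Given two oriented \(2n\)-manifolds with effective actions of \(T=T^n\), remove a tube \(T\times D^n\) around a free orbit from each and glue the complements equivariantly. On orbit spaces this is the connected sum at interior points. If the two manifolds are \(M\) and \(T\times X\), the result is denoted by \(\alpha(M,X)\).

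\begin{proof}[Proof of Theorem \ref{thm:groups}]
Let \(M\) be a six-dimensional torus manifold. Because \(M\) is orientable, the isotropy groups preserve the orientations of the slices. So in Lemma \ref{lem:slices}(a) we have \(\K_i=\C\) and \(\Gamma\subset SO(W)\). It follows that \(Q\) is a compact three-manifold with boundary. It is orientable, since \(\pi^{-1}(Q_\reg)\) is an orientable principal torus bundle over \(Q_\reg\). Let \(X\) be obtained from \(Q\) by removing small open cones around the points of type (b) and the points with isotropy group \((\Z/2)^2\). The closure \(C\) of the set of points of \(X\) with non-trivial finite isotropy group is a properly embedded one-manifold. We label each component \(e\) with the order \(l_e\) of this isotropy group.

By general position, \(\pi_1(M)\) is the quotient of \(\pi_1(\pi^{-1}(Q_\reg))\) by the meridians of the orbit type submanifolds of codimension two in \(M\). These have isotropy group \(S^1\) or \(\Z/l_e\). A meridian of the first kind lies in an orbit. A meridian of the second kind projects to \(\mu_e^{l_e}\). As there is a fixed point, the image of \(\pi_1(T)\) in \(\pi_1(M)\) is trivial. The quotient of \(\pi_1(\pi^{-1}(Q_\reg))\) by the image of \(\pi_1(T)\) is \(\pi_1(Q_\reg)\cong\pi_1(X-C)\). Therefore \(\pi_1(M)\) is the group \eqref{eq:orb}.

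For the converse, let \(X\), \(C\) and \(l_e\) be given, normalized as above. A tubular neighborhood \(N\) of \(C\) is the disjoint union of the products \(D^2\times e\). It is the orbit space of the circle action on
\[\coprod_e\,(S^1\times_{\Z/l_e}D^2)\times e,\]
where \(\Z/l_e\) acts on \(D^2\) by rotations. Over \(F=\coprod_e\partial D^2\times e\) this is a principal circle bundle. Let \(E\) be the closure of \(X-N\). It is connected and \(\partial E\neq F\), so duality gives \(H^3(E,F;\Z)=0\). Thus the circle bundle extends over \(E\). We obtain a compact orientable four-manifold \(Y\) with a circle action, whose orbit space is \(X\) and whose exceptional orbits lie over \(C\) and have the prescribed orders.

The torus \(T^3\) acts effectively on the closed orientable six-manifold \(\partial(Y\times D^2)\times S^1\), with orbit space \(X\). The sum of this manifold and \(S^6\) along free orbits is a torus manifold. Its orbifold is the given one with an open ball removed. By the first part of the proof, its fundamental group is \eqref{eq:orb}.
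\end{proof}

\begin{corollary}\label{cor:finite}
A finite group is the fundamental group of a six-dimensional torus manifold precisely when it embeds in \(SO(4)\).
\end{corollary}
\begin{proof}
A finite subgroup \(G\subset SO(4)\) is the orbifold fundamental group of \(S^3/G\). Conversely, assume that the group \(G\) in \eqref{eq:orb} is finite. Complete the corresponding covering of \(X-C\) to a branched covering of \(X\). This is a compact simply connected three-manifold on which \(G\) acts smoothly, effectively and preserving the orientation. Its boundary consists of spheres. Since finite group actions on \(S^2\) are conjugate to linear ones, we can cap these off equivariantly. By Perelman's theorem the result is \(S^3\). Every smooth action of a finite group on \(S^3\) is conjugate to an orthogonal one \cite{DL}.
\end{proof}

\section{Equivariant smooth structures in cohomogeneity at most three}\label{sec:moise}

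This section is devoted to the next theorem. Neither orientability nor the existence of fixed points is assumed.

\begin{theorem}\label{thm:moise}
Let \(M,M'\) be closed connected manifolds with smooth effective \(T\)-actions of cohomogeneity \(d\leq3\). Every equivariant homeomorphism \(f:M\to M'\) is isotopic, through equivariant homeomorphisms, to an equivariant diffeomorphism.
\end{theorem}

We write \(\bar f:Q\to Q'\) for the induced map. We rely on three classical results.
\begin{itemize}
\item[(A)] For any \(d\), an admissible isotopy of \(\bar f\) lifts to an equivariant isotopy of \(f\). This follows from Palais' covering homotopy theorem \cite[II.7.3]{Br}; the lifts are bijective because they preserve isotropy groups.
\item[(B)] A homeomorphism between finite simplicial complexes of dimension at most three is isotopic to a piecewise linear homeomorphism (E.~M.~Brown \cite{Bn}).
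\item[(C)] Consider a homeomorphism of smooth manifolds with boundary, of dimension at most three, which is a diffeomorphism outside a compact set. It is isotopic with compact support to a diffeomorphism (Moise, Munkres; see \cite{Mo,Mu,Ha}).
\end{itemize}

The proof has two parts. We first straighten \(\bar f\), and then correct \(f\) along the orbits. A homeomorphism of orbit spaces is called \emph{locally liftable} if near each point it is induced by an equivariant diffeomorphism.

\begin{lemma}\label{lem:straight}
The map \(\bar f\) is admissibly isotopic to a locally liftable homeomorphism.
\end{lemma}
\begin{proof}
We describe the case \(d=3\). If \(d=2\), then there are no arcs in what follows and Step 4 is void. If \(d\leq1\), then only Step 5 is needed.

\emph{Step 1: a neighborhood of \(\Sigma\).} Let \(\Sigma_0\) consist of the zero-dimensional strata and of one point on each stratum which is a circle. Choose disjoint tubes \(T\times_{H_p}V_p\) for \(p\in\Sigma_0\), and put
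\[B_p=D(V_p)/H_p,\qquad L_p=S(V_p)/H_p,\qquad Q^\circ=\overline{Q-\textstyle\bigcup_pB_p}.\]
Then \(\Sigma\cap Q^\circ\) is a disjoint union of arcs \(e\).

An invariant metric on \(T\) and the round metric on \(S(V_p)\) induce a metric on \(T\times_{H_p}S(V_p)\). Extend these to an invariant metric on \(\pi^{-1}(Q^\circ)\) which near the boundary is the product with the radial coordinate. The normal bundle of \(\pi^{-1}(e)\) is isomorphic to \([0,1]\times(T\times_{H_e}W_e)\), where \(W_e\) is either \(\K_1\oplus\K_2\) or a plane with a finite group of rotations. We choose this isomorphism to be isometric on fibers and compatible with the radial product structure near both ends. For small \(\epsilon\), the normal exponential map gives disjoint neighborhoods
\[A_e=[0,1]\times D_e,\qquad D_e=D_\epsilon(W_e)/H_e\]
of the arcs in \(Q^\circ\). Here \(D_e\) is the cone over \(S_e=S_\epsilon(W_e)/H_e\), which is an interval or a circle.

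We make the same constructions in \(M'\), using \(\Sigma_0'=\bar f(\Sigma_0)\), the same metric on \(T\) and the same \(\epsilon\). Corresponding objects carry a prime.

\emph{Step 2: we may assume that \(\bar f(B_p)=B_p'\) and \(\bar f(A_e)=A_e'\).} Triangulate slightly thickened \(A_e\) as products of an interval and a cone, and slightly enlarged \(B_p\) as cones. Extend this over the remaining compact three-manifold \cite{Mo,Bi}. We get a triangulation of \(Q\) in which the closures of the strata are subcomplexes. Compatibly with these subcomplexes, \(\bigcup B_p\) is a regular neighborhood of \(\Sigma_0\) in \(Q\), and \(\bigcup A_e\) is a regular neighborhood of \(\Sigma\cap Q^\circ\) in \(Q^\circ\). Triangulate \(Q'\) in the same way.

Attach \(\Sigma\times[0,1]\) to \(Q\) along \(\Sigma\times\{0\}\), and attach one further edge at each point of \(\Sigma_0\). Do the same with \(Q'\), extend \(\bar f\) in the obvious way and apply (B). Local dimension shows that every homeomorphism between the enlarged complexes maps \((Q,\Sigma,\Sigma_0)\) to \((Q',\Sigma',\Sigma_0')\). It also preserves the boundary of \(Q-\Sigma\). So we obtain an admissible isotopy from \(\bar f\) to a piecewise linear homeomorphism.

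Two regular neighborhoods are related by an ambient isotopy which preserves the given subcomplexes \cite[Chapters 3 and 4]{RS}. Apply this first to \(\bigcup\bar f(B_p)\) and \(\bigcup B_p'\). Then apply it in \(Q'^\circ\) to \(\bigcup\bar f(A_e)\) and \(\bigcup A'_e\), and extend the second isotopy over the \(B_p'\) by coning.

\emph{Step 3: we may assume that \(\bar f|_{B_p}\) is induced by a linear isometry.} By (A), \(\bar f\) is still covered by an equivariant homeomorphism \(f\). Write \(H=H_p\). The composite of \(v\mapsto f[1,v]\) with the projection \(T\times_HD(V_p')\to T/H\) factors through the contractible space \(B_p\). So it lifts to \(\tau:B_p\to T\). The formula \(f[1,v]=[\tau([v]),h(v)]\) defines an \(H\)-homeomorphism \(h:D(V_p)\to D(V'_p)\) which covers \(\bar f\).

By Lemma \ref{lem:links}, \(\bar f|_{L_p}\) is admissibly isotopic to a map induced by an equivariant linear isometry. Both maps carry the ends of the \(A_e\), which are the \(\epsilon\)-neighborhoods of the corners and marked points, to the ends of the \(A_e'\). The mapping class group of a surface with distinguished points does not change if we require disc neighborhoods of these points to be preserved. So we may choose the isotopy to respect the ends at all times. We extend it to \(Q\) by damping it out in a radial bicollar of \(L_p\). This preserves the conclusion of Step 2.

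Now \(\bar f\) and the linearly induced map agree on \(L_p\). The closures of the strata of \(B_p\) are subcones. Hence the Alexander trick gives an admissible isotopy between the two maps on \(B_p\), relative to \(L_p\).

\emph{Step 4: the arcs.} An equivariant linear isometry \(V_p\to V_p'\) induces an isometry of the boundaries of the tubes, and so commutes with the normal exponential maps. Thus the restrictions \(a_0,a_1:D_e\to D'_e\) of \(\bar f\) to the two ends of \(A_e\) are induced by equivariant linear isometries \(W_e\to W'_e\).

Consider \(\bar f\) on the side \([0,1]\times S_e\). We claim that it is isotopic relative to the ends to a map \((t,w)\mapsto(t,a_t(w))\), where \(a_t\) is induced by a smooth path of equivariant linear isometries which is constant near \(0\) and \(1\). If \(S_e\) is an interval, then its end points have distinct isotropy groups. So \(a_0=a_1\), and the constant path will do. If \(S_e\) is a circle, then \(a_0\) and \(a_1\) are homotopic on it and differ by a rotation. Homeomorphisms of an annulus with given boundary values are classified up to isotopy by a twisting number, and all twisting numbers are realized by paths of rotations. These lift to rotations of \(W_e\). The claim follows.

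Extend this isotopy over a bicollar of the side. The set \(A_e\) is the cone over the union of its ends and its side, with apex the midpoint of \(e\), and the closures of its strata are subcones. By the Alexander trick we may therefore assume that \(\bar f(t,w)=(t,a_t(w))\) on all of \(A_e\). Near an end of \(A_e\) this formula agrees with the map induced by the linear isometry of \(V_p\). Consequently \(\bar f\) is locally liftable on the interior of \(\bigcup B_p\cup\bigcup A_e\), which is a neighborhood of \(\Sigma\).

\emph{Step 5: the complement of \(\Sigma\).} The map \(\bar f:Q-\Sigma\to Q'-\Sigma'\) is now a diffeomorphism outside a compact set. By (C) we may assume that it is a diffeomorphism, without changing it near \(\Sigma\). It is clearly locally liftable at interior points. At a boundary point it has the form \((r,y)\mapsto(r\,a(r,y),b(r,y))\) with \(r=|z|^2\) and a smooth positive function \(a\). A lift is induced by the map
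\[(z,y)\mapsto\bigl(\sqrt{a(|z|^2,y)}\,z,\;b(|z|^2,y)\bigr)\]
of the slice.
\end{proof}

We turn to maps which preserve every orbit. Let \(\mathfrak t\) and \(\mathfrak h_q\) be the Lie algebras of \(T\) and \(H_q\), and let \(U\subset Q\) be open. We call a continuous function \(\xi:U_\reg\to\mathfrak t\) \emph{tame} if, for each \(q\in U\), its image in \(\mathfrak t/\mathfrak h_q\) has a limit at \(q\). The tame functions form a module over the continuous functions on \(U\). If \(\xi\) is tame, then
\begin{equation}\label{eq:gauge}
(x,s)\mapsto\exp\bigl(s\,\xi(\pi(x))\bigr)x
\end{equation}
has a limit at every point of \(\pi^{-1}(U)\times[0,1]\). So it extends to an equivariant isotopy of \(\pi^{-1}(U)\), whose inverse is given by \(-\xi\).

\begin{lemma}\label{lem:gauge}
Let \(u\) be an equivariant homeomorphism of \(\pi^{-1}(U)\) which induces the identity of \(U\). Define \(t:U_\reg\to T\) by \(u(x)=t(\pi(x))x\).
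\begin{enumerate}
\item For any \(d\), every continuous logarithm of \(t\) is tame.
\item If \(d\leq3\), then \(t\) has a continuous logarithm near each point of \(U\).
\item If \(u\) is smooth, then \(t\circ\pi\) extends smoothly over the orbits of type (a).
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let \(q_j\to q\) with \(q_j\in U_\reg\), and choose points \(x_j\to x\) in these orbits. Every accumulation point \(\tau\) of the sequence \(t(q_j)\) satisfies \(\tau x=u(x)\). So the image of \(t\) in \(T/H_q\) has a limit at \(q\). The map \(\mathfrak t/\mathfrak h_q\to T/H_q\) is a covering, and \(q\) has arbitrarily small neighborhoods with connected regular part. This proves (1).

(2) If \(H_q\) is finite, then the same argument for the covering \(T\to T/H_q\) shows that \(t\) has a limit at \(q\). So it has a logarithm near \(q\). Now let \(H_q\) be infinite. By Lemma \ref{lem:slices}, the fundamental group of the regular part of a small cone around \(q\) is trivial, or is generated by a meridian of an edge with finite isotropy group. This meridian can be moved arbitrarily close to a point of the edge, where \(t\) has a logarithm. Hence \(t\) is trivial on the fundamental group, and a logarithm exists.

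(3) We work over a small ball in the slice \(V\). As in Step 3 above, a local section of \(T\to T/H\) allows us to write \(u[1,v]=[\tau(v),\psi(v)]\). Here \(\tau\) is smooth and invariant, \(\psi\) is smooth and equivariant, and \(\psi(v)\in Hv\). Write \(v=(z_1,\dots,z_k,w)\). As \(\Gamma\) contains no reflection, the points whose component \(w\) has trivial isotropy group in \(\Gamma\) form a connected dense set. So the \(W\)-component of \(\psi\) is \(\gamma w\) for a constant \(\gamma\in\Gamma\).

For real \(z_i\), the \(\K_i\)-component of \(\psi\) is an odd function of \(z_i\). By Whitney's theorem \cite{Wh} it is \(z_ib_i\), where \(b_i\) is a smooth function of \(z_i^2\) and the other variables. By equivariance the same formula holds for all \(z_i\), with \(|z_i|^2\) in place of \(z_i^2\). Since \(\psi(v)\in Hv\), we have \(|b_i|=1\). Thus \(\tau\cdot(b_1,\dots,b_k,\gamma)\) is the required extension.
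\end{proof}

The idea of patching local lifts by functions with values in \(T\) goes back to Haefliger and Salem \cite{HS}. For locally standard actions, part (3) of the lemma is contained in \cite{W22,KK}.

\begin{proof}[Proof of Theorem \ref{thm:moise}]
By Lemma \ref{lem:straight} and (A), we may assume that \(\bar f\) is locally liftable. Cover \(Q\) by finitely many small open sets \(U_a\), over each of which \(\bar f\) lifts to an equivariant diffeomorphism \(\phi_a\). We arrange that each of the finitely many points of type (b) lies in only one \(U_a\). Lemma \ref{lem:gauge}, applied to \(\phi_a^{-1}f\), gives tame functions \(\xi_a\) with
\[f(x)=\exp\bigl(\xi_a(\pi(x))\bigr)\phi_a(x)\]
on the free orbits over \(U_a\). The difference \(\xi_a-\xi_b\) is a logarithm of the function \(t\) which belongs to \(\phi_a^{-1}\phi_b\). By Lemma \ref{lem:gauge}(3), \(t\circ\pi\) has a smooth invariant logarithm near each orbit in \(U_a\cap U_b\). On a connected regular part two logarithms differ by a constant. So \((\xi_a-\xi_b)\circ\pi\) extends smoothly to \(\pi^{-1}(U_a\cap U_b)\).

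Choose a partition of unity \((\rho_a)\) subordinate to the cover such that all \(\rho_a\circ\pi\) are smooth. The function \(\xi=\sum_b\rho_b\xi_b\) is tame on \(Q\). By \eqref{eq:gauge}, \(f\) is equivariantly isotopic to \(\phi=\exp(-\xi\circ\pi)\cdot f\). Over \(U_a\) we have
\[\phi=\exp\Bigl(\sum_b\bigl(\rho_b\,(\xi_a-\xi_b)\bigr)\circ\pi\Bigr)\cdot\phi_a.\]
The first factor is a smooth invariant function with values in \(T\). Hence \(\phi\) is a diffeomorphism.
\end{proof}

\section{Equivariant homeomorphisms of high dimensional torus manifolds}\label{sec:surgery}

We now pass to locally standard torus manifolds of arbitrary dimension. We begin with some notation from smoothing theory \cite[Essays IV and V]{KS}.

Let \(h:X\to X'\) be a homeomorphism of smooth manifolds. The two tangent bundles give two vector bundle reductions of the stable tangent microbundle of \(X\). Their difference is a class \(s(h)\in[X,\TOP/O]\). It depends only on the isotopy class of \(h\) and is compatible with restriction to open subsets. It does not change when \(h\) is replaced by an isomorphism of vector bundles which covers \(h\). We denote its images by
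\[\eta(h)\in[X,G/O]\qquad\text{and}\qquad\kappa(h)\in[X,\TOP/\PL]=H^3(X;\Z/2).\]
We call \(\eta(h)\) the normal invariant. For closed manifolds it is the usual normal invariant of the homotopy equivalence \(h^{-1}\), and it vanishes if \(h\) is homotopic to a diffeomorphism.

The orbit space \(Q\) of a locally standard torus manifold is a smooth manifold with corners. For a homeomorphism of such orbit spaces we define the above classes by restriction to the interior, which is homotopy equivalent to \(Q\).

\begin{theorem}\label{thm:surgery}
Let \(f:M\to M'\) be an equivariant homeomorphism of locally standard torus manifolds. If \(\eta(\bar f)=0\), then \(f\) is homotopic to a diffeomorphism. If \(\pi:M\to Q\) has a continuous section, then the converse holds.
\end{theorem}

The proof rests on two lemmas. The first identifies the smoothing class of \(f\). The second will show that the surgery obstruction vanishes.

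\begin{lemma}\label{lem:pullback}
We have \(s(f)=\pi^*s(\bar f)\).
\end{lemma}
\begin{proof}
Let \(F_1,\dots,F_m\) be the facets of \(Q\). Choose compatible collars for them \cite[Section 2.1]{Lau}, with collar coordinates \(r_i\in[0,1]\), and put \(r_i=1\) outside the \(i\)-th collar. Do the same for the corresponding facets of \(Q'\).

We first make \(\bar f\) a product near the boundary, by the device of attaching collars used in \cite{Co}. Fix a small \(\delta>0\). For \(t\in[0,\delta]\), let \(Q_t\) be the set where all \(r_i\geq t\), and let \(c_t:Q\to Q_t\) rescale the collar coordinates linearly. Extend \(c_t'\bar fc_t^{-1}:Q_t\to Q_t'\) as a product over the rest of the collars. This defines an admissible isotopy from \(\bar f\) to a map \(g\). On the set \(\{r_i\leq\delta\}\) the map \(g\) preserves \(r_i\) and commutes with translation in \(r_i\). By (A) we may assume that \(\bar f=g\).

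Next we choose a model for \(M\). Let \(P\to Q\) be a smooth principal \(T\)-bundle which extends the bundle of free orbits, with a product structure along the collars \(\{r_i\leq\delta\}\). Let \(\lambda:T^m\to T\) map the \(i\)-th circle isomorphically to the isotropy group of \(F_i\). Put \(\beta_i=\beta(r_i)\), where \(\beta\) is smooth and non-decreasing, \(\beta(r)=r\) for \(r\leq\delta/2\), and \(\beta\) is constant for \(r\geq\delta\). Let \(T^m\) act on \(P\times\C^m\) by \(a(p,z)=(\lambda(a)^{-1}p,az)\). Then
\[\{(p,z)\in P\times\C^m;\;|z_i|^2=\beta_i(p)\text{ for all }i\}/T^m\]
is a locally standard \(T\)-manifold. It has the same orbit space, isotropy groups and bundle of free orbits as \(M\). By \cite[Theorem 1.1]{KK}, these data determine a locally standard \(T\)-manifold up to an equivariant diffeomorphism over the identity of \(Q\). So we may take this quotient as \(M\). We treat \(M'\) likewise, with the same \(\lambda\) and \(\beta\).

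Let \(\hat g:P\to P'\) be the bundle map which equals \(f\) over \(Q_\delta\) and is a product along the collars. It induces an equivariant homeomorphism \(f_1[p,z]=[\hat g(p),z]\) over \(g\). The function \(t\) which belongs to \(f^{-1}f_1\) is trivial on the deformation retract \(Q_\delta\) of \(Q_\reg\), and therefore has a logarithm. By Lemma \ref{lem:gauge}(1) and \eqref{eq:gauge}, \(f_1\) is isotopic to \(f\).

Enlarge \(Q\) to an open manifold \(Q^+\) by allowing \(r_i>-1\), and extend \(P\), \(g\) and \(\hat g\) as products. Let \(\Omega\) be the quotient of the part of \(P^+\times\C^m\) on which \(T^m\) acts freely. Then \(\Omega=P^+\times_T\Phi\) for a smooth \(T\)-manifold \(\Phi\) with finitely many orbit types, and \(\hat g\) induces a homeomorphism \(\tilde g:\Omega\to\Omega'\).

We claim that \(s(\tilde g)\) is the pull-back of \(s(g)\). Embed \(\Phi\) equivariantly in a representation \(E\) \cite{Ms}, with normal bundle \(\nu\). Then \(P^+\times_T\nu\) is a vector bundle over \(\Omega\). It is also an open subset of the vector bundle \(P^+\times_TE\) over \(Q^+\). Both descriptions are respected by \(\hat g\), so the claim follows from the properties of \(s\).

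Finally, \(M\) is the zero set of the functions \(y_i=|z_i|^2-\beta_i\) on \(\Omega\). Let \(\zeta\) be a cut-off function which is \(1\) near \(0\) and vanishes for \(r\geq\delta/2\). Given \([p,z]\in M\) and a small \(y\in\R^m\), move \(p\) along the collars from \(r_i\) to \(r_i-y_i\zeta(r_i)\). Then multiply \(z_i\) by the positive factor which makes \(|z_i|^2-\beta_i=y_i\); this factor is \(1\) near \(r_i=0\). For small \(\epsilon\) we obtain a smooth open embedding \(M\times(-\epsilon,\epsilon)^m\to\Omega\). Under this embedding and its analogue for \(M'\), the map \(\tilde g\) restricts to \(f_1\times\id\). Hence \(s(f_1)=\pi^*s(g)\).
\end{proof}

The next proof is a version of the usual localization argument in equivariant cohomology theories, see \cite{tD}.

\begin{lemma}\label{lem:bordism}
Let \(M\) be an oriented locally standard torus manifold of dimension \(2n\). Then \(\pi:M\to Q\) is oriented bordant to a constant map.
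\end{lemma}
\begin{proof}
Choose a base point in \(Q\), and let \(h^*\) be the cohomology theory represented by the \(MSO\)-module spectrum \(MSO\wedge Q\). Then \(h^{-2n}(pt)\) is the reduced bordism group \(\tilde\Omega^{SO}_{2n}(Q)\). The map from the Borel construction \(M_T=ET\times_TM\) to \(Q\) defines a class \(\theta\in h^0(M_T)\). Integration along the fibers of \(p:M_T\to BT\) gives
\[p_!\theta\in h^{-2n}(BT),\qquad h^*(BT)=h^*(pt)[[u_1,\dots,u_n]].\]
Here the \(u_i\) are the Euler classes of any basis of the character group of \(T\). The constant term of \(p_!\theta\) is the reduced bordism class of \(\pi\). So it suffices to show that \(p_!\theta=0\).

There are only finitely many fixed points. Let \(U_0\subset Q\) be a disjoint union of contractible open neighborhoods of them. Then \(\theta\) vanishes over \(U_0\). For any other \(q\in Q\), the group \(H_q\) is a proper subtorus, so some primitive character \(\chi\) is trivial on it. A tube around \(q\) then maps equivariantly to the unit circle of \(\chi\). Hence the Euler class \(e(\chi)\in MSO^2(BT)\) vanishes on the Borel construction of this tube. Finitely many such tubes, with characters \(\chi_j\), cover \(M\) together with \(\pi^{-1}(U_0)\). By the relative cup product, \(\theta\cdot\prod_jp^*e(\chi_j)=0\). Therefore
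\[p_!\theta\cdot\prod_je(\chi_j)=0.\]
Each \(\chi_j\) belongs to a basis of the character group. For that basis \(e(\chi_j)\) is one of the variables \(u_i\), so multiplication by it is injective on \(h^*(BT)\). Thus \(p_!\theta=0\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surgery}]
By Lemma \ref{lem:pullback} we have \(\eta(f)=\pi^*\eta(\bar f)\). If \(\pi\) has a section, then \(\pi^*\) is injective. This proves the second statement.

For the first statement we may assume that \(\dim M=2n\geq8\), by Theorem \ref{thm:moise}. Let \(s:Q\to\TOP/O\) represent \(s(\bar f)\), and choose a null-homotopy of its composite with \(\TOP/O\to G/O\). Its pull-back to \(M\) determines a smooth normal bordism \(Z\to M\times I\) between \(f^{-1}\) and the identity of \(M\).

The composite \(\TOP/O\to G/O\to G/\TOP\) has a canonical null-homotopy. Together with the chosen one it gives a map
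\[x:(Q\times I,Q\times\partial I)\to(G/\TOP,*).\]
The map \(Z\to M\times I\) is a homeomorphism on both ends, and its topological normal invariant relative to the boundary is \(x\circ(\pi\times\id)\).

More generally, let \(N\) be a closed oriented \(2n\)-manifold with a map \(\varphi:N\to Q\). Then \(x\circ(\varphi\times\id)\) defines a normal map to \(N\times I\) which is a homeomorphism on the boundary. Let
\[\sigma(N,\varphi)\in L^s_{2n+1}(\Z[\pi_1(Q)])\]
be its surgery obstruction. A bordism of \((N,\varphi)\) yields a bordism of these surgery problems over \(\pi_1(Q)\). So \(\sigma(N,\varphi)\) depends only on the oriented bordism class of \(\varphi\) \cite[Chapters 9 and 13B]{Wa}. If \(\varphi\) is constant, then it vanishes, because \(\pi_1(G/\TOP)=0\). By Lemma \ref{lem:bordism}, \(\sigma(M,\pi)=0\).

The map \(\pi\) induces an isomorphism of fundamental groups \cite[Lemma 2.7]{W13}. Hence \(\sigma(M,\pi)\) is the full surgery obstruction of \(Z\to M\times I\). Smooth surgery on the interior turns \(Z\) into an \(s\)-cobordism. By the \(s\)-cobordism theorem, \(f\) is homotopic to a diffeomorphism.
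\end{proof}

\begin{corollary}\label{cor:surgery}
Let \(f\) be as in Theorem \ref{thm:surgery}. If \(\dim M\leq16\), then \(\eta(\bar f)=0\) if and only if \(\kappa(\bar f)\) is the reduction of an integral class. In each of the cases (1)--(4) of Theorem \ref{thm:intro3} we have \(\eta(\bar f)=0\), so that \(f\) is homotopic to a diffeomorphism.
\end{corollary}
\begin{proof}
Let \(\dim M=2n\leq16\). As \(Q\) has non-empty boundary, it is homotopy equivalent to a finite complex of dimension at most \(n-1\leq7\). Since \(\PL/O\) is six-connected, every map \(Q\to\PL/O\) factors through a wedge of seven-spheres. Because \(\pi_7(G/O)=0\), the map \([Q,G/O]\to[Q,G/\PL]\) has trivial kernel. So \(\eta(\bar f)=0\) if and only if \(\kappa(\bar f)\) lies in the image of the first map in the exact sequence
\[[Q,\Omega(G/\TOP)]\to H^3(Q;\Z/2)\to[Q,G/\PL].\]
The localization of \(G/\TOP\) at two is the product of the spaces \(K(\Z_{(2)},4i)\) and \(K(\Z/2,4i-2)\), \(i\geq1\). Moreover, the map \(G/\TOP\to B(\TOP/\PL)=K(\Z/2,4)\) is surjective on \(\pi_4\) \cite{KS,MM}. Hence this map is the reduction of the fundamental class of \(K(\Z_{(2)},4)\), possibly plus the square of the class of degree two. The square vanishes after looping. So the image in question consists of the reductions of integral classes.

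If \(H^4(Q;\Z)\) has no element of order two, then every class in \(H^3(Q;\Z/2)\) is such a reduction. This gives case (3). In case (1) we have \(H^4(Q;\Z)=0\). In case (2) the space \(Q\) is simply connected, so that \(H^4(Q;\Z)\cong H_1(Q,\partial Q;\Z)\) embeds in the free abelian group \(H_0(\partial Q;\Z)\). In case (4) obstruction theory gives \([Q,G/O]=0\).
\end{proof}

\section{Equivariant homeomorphisms which cannot be smoothed}\label{sec:examples}

To conclude, we apply Wiemeler's construction \(\alpha\) to known exotic manifolds. This shows that the dimension bounds in Theorem \ref{thm:moise} and in cases (1) and (3) of Theorem \ref{thm:intro3} cannot be raised.

\begin{theorem}\label{thm:examples}\leavevmode
\begin{enumerate}
\item For each \(n\geq4\) there are infinitely many simply connected locally standard torus manifolds of dimension \(2n\) which are equivariantly homeomorphic, but pairwise not equivariantly diffeomorphic.
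\item For each \(n\geq5\) there is an equivariant homeomorphism of locally standard torus manifolds of dimension \(2n\) which is not homotopic to a diffeomorphism. For \(n=9\) there is one with \(H^4(Q;\Z)=0\).
\end{enumerate}
\end{theorem}
\begin{proof}
Let \(X\) be a closed connected oriented manifold of dimension \(k\geq4\). The torus manifold \(\alpha(S^{2k},X)\) is locally standard. After smoothing the corners, its orbit space is the complement of an open disc in \(X\). Its bundle of free orbits is trivial, so the orbit map has a section. An orientation-preserving homeomorphism \(X\to X'\) can be isotoped to be a diffeomorphism near a disc \cite{KS,FQ}. It then induces an equivariant homeomorphism \(\alpha(S^{2k},X)\to\alpha(S^{2k},X')\).

(1) Let \(X_j\), \(j\geq1\), be pairwise non-diffeomorphic smooth manifolds homeomorphic to the \(K3\) surface \cite{FS}. The manifolds \(\alpha(S^8,X_j)\times(S^2)^{n-4}\) are simply connected and equivariantly homeomorphic. An equivariant diffeomorphism between two of them restricts to one between fixed point components of the last \(n-4\) circles. So it induces a diffeomorphism between the complements of open discs in \(X_i\) and \(X_j\). Every diffeomorphism of \(S^3\) extends over \(D^4\) \cite{Ce}. Therefore \(i=j\).

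(2) Let \(w\) generate \(H^1(\R P^5;\Z/2)\). By smoothing theory there is a homeomorphism \(h:\R P^5\to X'\) to a smooth manifold with \(\kappa(h)=w^3\). Let \(f\) be the induced homeomorphism of ten-dimensional torus manifolds. The orbit space contains \(\R P^4\), on which \(Sq^1w^3=w^4\neq0\). So \(\kappa(\bar f)\) is not the reduction of an integral class, and \(\eta(\bar f)\neq0\) by Corollary \ref{cor:surgery}. This remains true after taking the product with \((S^2)^{n-5}\). Now apply the second statement of Theorem \ref{thm:surgery}.

For the last claim take \(X=S^1\times S^8\), and let \(X'\) be the product of \(S^1\) and the exotic eight-sphere. The class of this sphere in \(\pi_8(G/O)\) is non-zero, because \(bP_9=0\) \cite{KM}. Hence \(\eta(\bar f)\neq0\), while \(H^4(Q;\Z)=0\).
\end{proof}

\end{document}
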